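\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\subeqref}[2]{$\eqref{#1}_{#2}$}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\allowdisplaybreaks

\title{The hydrostatic limit of the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inviscid compressible flows in a channel whose aspect ratio $\eps$ tends to zero. In two dimensions we allow any barotropic pressure law, gravity, and rotation. For smooth balanced data with monotone potential vorticity and subsonic shear, we prove that the limit equations are locally well-posed. The Euler solutions with the same $\eps$-independent data exist on a time interval independent of $\eps$ and converge at the optimal rate $\eps^2$. This justifies the inviscid compressible primitive equations, and also the semi-geostrophic shallow water equations of channel flow. In three dimensions we justify the inviscid isothermal limit for analytic, ill-prepared data.
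\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hydrostatic approximation of inviscid compressible flows}

Large-scale models of the atmosphere discard the acceleration in the thin direction of the flow and keep only a balance of forces there. Liu and Titi \cite{LT} justified this step for viscous isothermal gases. Our purpose is to justify it without viscosity and for a general pressure law.

Let $p$ be smooth on $(0,\infty)$ with $p'>0$, let $f\in\mathbb R$, and let $\Phi$ be a smooth potential. In the channel $\mathbb T\times(0,\eps)$, the density $\rho$ and the velocity $\bu=(v,w)$ obey
\begin{equation*}
\begin{cases}
\dt\rho+\operatorname{div}(\rho\bu)=0,\\
\dt\bu+\bu\cdot\nabla\bu+\rho^{-1}\nabla p(\rho)+\nabla[\Phi(x,z/\eps)]=\eps^{-1}f\,(-w,v),
\end{cases}
\end{equation*}
with $w=0$ on the walls. Replace $z$ by $\eps z$ and $w$ by $\eps w$, and set
\[
\sigma:=\int_1^\rho\frac{p'(r)}{r}\,dr,\qquad \mu:=\frac1{p'(\rho)},\qquad D:=\dt+v\partial_x+w\dz .
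\]
Then $d\rho/d\sigma=\rho\mu$, and in $\Omega:=\mathbb T\times(0,1)$ the system becomes
\begin{equation}\tag{CE}\label{CE}
\begin{cases}
\mu D\sigma+v_x+w_z=0,\\
Dv+fw+(\sigma+\Phi)_x=0,\\
\eps^2Dw-fv+(\sigma+\Phi)_z=0,
\end{cases}
\qquad w|_{z=0,1}=0 .
\end{equation}
Its formal limit is
\begin{equation}\tag{LE}\label{LE}
\begin{cases}
\mu D\sigma+v_x+w_z=0,\\
Dv+fw+(\sigma+\Phi)_x=0,\\
(\sigma+\Phi)_z=fv,
\end{cases}
\qquad w|_{z=0,1}=0 .
\end{equation}
For $f=0$ and $\Phi=gz$, these are the inviscid compressible primitive equations. For $p=g\rho^2/2$, with $\rho$ a depth and $z$ a horizontal coordinate across the channel, they are the semi-geostrophic shallow water equations of rotating hydraulics \cite{Gill,PW}. In either case we call $w$ the vertical velocity. Both systems transport the potential vorticity, with $\eps=0$ for \eqref{LE}:
\begin{equation}\label{PV}
q:=\frac{f+v_z-\eps^2w_x}{\rho},\qquad Dq=0 .
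\end{equation}

\bigskip

We first recall what is known. For incompressible ideal fluids, the two-dimensional hydrostatic equations are well-posed, and the limit holds, when the velocity profile is strictly convex. This is due to Brenier \cite{Br99,Br03}, Grenier \cite{Gr} and Masmoudi and Wong \cite{MW}. Analytic solutions are constructed in \cite{KTVZ}. Some such restriction is needed, since the equations are in general ill-posed in Sobolev spaces \cite{Re,HKN}. See also \cite{BCE} for a failure of the limit in stratified fluids.

For compressible viscous fluids, \cite{LT} proves uniform existence and convergence in the isothermal case. Lin and Liu \cite{LL} adapt the method to a joint low Mach number limit, and point out that their theorems do not extend to isentropic flow. The inviscid limit problem is considered by Tang and Ne\v{c}asov\'a \cite{TN}. As in the viscous result \cite{GNT}, they assume uniform existence and bounds, and they assume that the Euler density does not depend on $z$. Weak solutions of the inviscid limit equations are studied by convex integration in \cite{BMT}. When $f=0$, $\Phi=0$ and $p=\rho^2/2$, system \eqref{LE} is equivalent to Benney's long wave equations, whose Cauchy problem was studied by Teshukov \cite{Te}.

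As for the semi-geostrophic approximation, Brenier and Cullen \cite{BC} derive it for a Boussinesq slice, in which the unknowns do not vary along the stream. We know of no earlier unconditional derivation of \eqref{LE} from \eqref{CE} for sheared flows.

\bigskip

To explain our approach, consider the model
\[
\mu(x)\,\dt\Sigma+\dz W=0,\qquad \eps^2\dt W+\dz\Sigma=0 .
\]
The energy controls $\eps W$ but not $W$. The idea of \cite{LT} is to read the vertical velocity from the continuity equation, and to bound the time derivative of the density by the energy of the fast vertical acoustic waves. This idea is the basis of the present paper. Three obstacles appear in our setting.

First, the continuity equation gives $w$ only with the loss of one $x$-derivative, and there is no viscosity to regain it. We cancel the loss with the quadratic functional behind Ripa's stability criterion \cite{Ri} (see also \cite{HMRW}). We use it locally in $x$, as \cite{Br03,MW} do with its incompressible counterpart.

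Second, unless the gas is isothermal, the fast waves are refracted. The model has the solution $\Sigma=\cos(\pi z)\cos\bigl(\pi t/(\eps\sqrt{\mu(x)})\bigr)$, so each $x$-derivative costs a factor $\eps^{-1}$. Balanced $\eps$-independent data excite such waves with amplitude $\eps^2$. Uniform $H^3$ bounds, as in \cite{LT}, therefore cannot be expected, and we let third derivatives be as large as $\eps^{-1}$.

Third, such norms do not bound $w_x$ uniformly, and the commutator of $\partial_x$ with $w\dz$ in \eqref{PV} is too large. We differentiate $q$ along its own level curves instead. These are the semi-Lagrangian coordinates of \cite{Za,Br99}, and their use here resembles Alinhac's good unknown \cite{Al}. The main new observation is that the two kinds of derivatives differ by an exact $z$-derivative; see \eqref{exact}, below. After an integration by parts, the continuity equation turns this difference into a time derivative of the density, which is harmless.

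\bigskip

Sections \ref{sub:prelim} and \ref{sub:thm} contain the notation and the results. The uniform estimates are proved in section \ref{sec:unif}, and the rates of convergence in section \ref{sec:rates}. In section \ref{sec:limit} we solve the limit equations. Section \ref{sec:3d} treats three-dimensional analytic data.

\subsection{Preliminaries}\label{sub:prelim}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\Omega)$ and $L^\infty(\Omega)$. The symbol $\partial^k$ stands for all derivatives of order $k$ in $(t,x,z)$, and $\nabla^k$ for those in $(x,z)$. A derivative is \emph{tangential} if it involves only $t$ and $x$. We put
\[
\|\varphi\|_s:=\sum_{k\le s}\|\partial^k\varphi\|,\qquad X^s:=\bigcap_{j\le s}C^j_t H^{s-j}.
\]
The following Gagliardo--Nirenberg inequalities will be used:
\begin{equation}\label{GN}
\begin{gathered}
\|\varphi\|_\infty^2\lesssim\|\varphi\|\,\|\varphi\|_{H^2},\qquad
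\|\varphi\|_{L^4}^2\lesssim\|\varphi\|\,\|\varphi\|_{H^1},\\
\|\nabla\varphi\|_\infty^3\lesssim\|\varphi\|\,\|\varphi\|_{H^3}^2,\qquad
\|\nabla^2\varphi\|_{L^4}^2\lesssim\|\nabla\varphi\|_\infty\|\varphi\|_{H^3}.
\end{gathered}
\end{equation}

Our structural assumption is that, on $\overline\Omega$,
\begin{equation}\tag{R}\label{R}
q_z>0,\qquad v(x,z)-\min_{z'}v(x,z')<\sqrt{p'(\rho(x,z))}.
\end{equation}
Under \eqref{R} there are $c\in C^\infty(\mathbb T)$ and $\delta\in(0,1)$ such that, with $\hat v:=v-c(x)$,
\begin{equation}\label{stable}
\delta\le\rho\le\delta^{-1},\qquad \delta\le q_z\le\delta^{-1},\qquad \hat v\ge\delta,\qquad \mu\hat v^2\le1-\delta .
\end{equation}
We fix $c$, and call a flow satisfying \eqref{stable} \emph{$\delta$-stable}.

For fixed $\eps>0$ we use the classical local theory \cite{BdV,Sch}. Let $s\ge3$, and allow a smooth body force in \eqref{CE}. Suppose that the data belong to $H^s$, have positive density, and are \emph{compatible of order $s-1$}. This means that the functions $\dt^jw|_{t=0}$, $j\le s-1$, computed from the equations, vanish on the walls. Then there is a unique local solution in $X^s$. It continues as long as its norm $\|\cdot\|_s$ stays bounded and $\rho$ stays in a compact subset of $(0,\infty)$. The Coriolis term is of order zero and does not affect this theory. If moreover $q(0)\in H^s$, the transport equation for $q$ gives $q\in X^s$.

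\subsection{Main theorems}\label{sub:thm}

Let $(\sigma_0,v_0)\in C^\infty(\overline\Omega)$ satisfy $(\sigma_0+\Phi)_z=fv_0$ and \eqref{R}, where $q_0=(f+\dz v_0)/\rho_0$.

\begin{thm}[The limit equations]\label{thm:limit}
Let $s\ge5$. There are $T_0>0$ and a unique solution $(\sigma^0,v^0,w^0)$ of \eqref{LE} on $[0,T_0]$ with data $(\sigma_0,v_0)$ such that
\[
\sup_{0\le t\le T_0}\bigl(\|\sigma^0,v^0,q^0\|_s+\|w^0,w^0_z\|_{s-1}\bigr)<\infty .
\]
It satisfies \eqref{R} on $[0,T_0]$, and $w_0:=w^0|_{t=0}$ is smooth. Apart from $s,p,f,\Phi$, the time $T_0$ depends only on $\delta$ and on finitely many derivatives of $\sigma_0,v_0,c$.
\end{thm}

We now consider \eqref{CE} with the data
\begin{equation}\label{data}
(\sigma,v,w)|_{t=0}=(\sigma_0+\eps^2\sigma_1,\ v_0+\eps^2v_1,\ w_0+\eps w_1),\qquad \|\sigma_1,v_1,w_1\|_{H^4}\le M .
\end{equation}
The perturbation may depend on $\eps$. The data are required to be compatible of order $2$.

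\begin{thm}[Hydrostatic approximation and rates of convergence]\label{thm:main}
For every $M\ge0$ there are $T,\eps_0,C>0$ with the following property. For $0<\eps\le\eps_0$, system \eqref{CE} with the data \eqref{data} has a unique solution in $X^3$ on $[0,T]$, and on this interval
\begin{gather}
\|\sigma-\sigma^0,\ v-v^0,\ q-q^0\|_{H^k}\le C\eps^{2-k},\qquad k=0,1,2,3,\label{rate1}\\
\|w-w^0,\ \dz(w-w^0)\|\le C\eps,\qquad \|w-w^0\|_\infty\le C\eps^{1/2}.\label{rate2}
\end{gather}
The $\eps$-independent data $(\sigma_0,v_0,w_0)$ are always compatible of order $2$, so they are covered. The rate $\eps^2$ for $(\sigma,v)$ in $L^\infty(0,T;L^2)$ cannot be improved unless $\dt w^0+v^0w^0_x+w^0w^0_z\equiv0$ on $[0,T]$.
\end{thm}

In three dimensions we take $p=\rho$, $f=0$ and $\Phi=0$. As in \cite{LT}, we encode the walls by working on $\mathbb T^2\times(\mathbb R/2\mathbb Z)$, with $\sigma$ and $v\in\mathbb R^2$ even in $z$ and $w$ odd in $z$. With $\bu=(v,w)$ and $D=\dt+\bu\cdot\nabla$, the equations are
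\begin{equation}\label{3D}
D\sigma+\operatorname{div}\bu=0,\qquad Dv+\nabla_h\sigma=0,\qquad \eps^2Dw+\sigma_z=0 .
\end{equation}
Let $|\varphi|_r:=\sum_ke^{r|k|}|\varphi_k|$, where $\varphi_k$ are the Fourier coefficients of $\varphi$.

\begin{thm}[Analytic, ill-prepared data]\label{thm:3d}
Let $r>0$, and suppose that $|\sigma,v,w,\sigma_z/\eps|_{2r}\le M$ at $t=0$. There are $T,C>0$, independent of $\eps\in(0,1]$, such that \eqref{3D} has a solution on $[0,T]$ with
\[
|\sigma,v,w,\dt\sigma,\sigma_z/\eps|_{r/2}\le C .
\]
Suppose also that $(\sigma,v)|_{t=0}$ converges in $L^2$ as $\eps\to0$. Then $(\sigma,v)$ converges in $C([0,T];C^k)$ for every $k$, and $w$ converges weak-$*$ in $L^\infty$. The limit is the unique analytic solution of \eqref{3D} with $\eps=0$ and the limiting data.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:limit}--\ref{thm:3d}]
Theorem \ref{thm:limit} is proved in section \ref{sec:limit}, which uses only Propositions \ref{prop:lin} and \ref{prop:diff}. Theorem \ref{thm:main} follows from \eqref{final} and section \ref{sec:rates}. Theorem \ref{thm:3d} is proved in section \ref{sec:3d}.
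\end{proof}

\begin{rmk}
For $f=0$ and $\Phi=0$, condition \eqref{R} says that $v_{zz}>0$ and that the oscillation of $v$ across the channel is less than the speed of sound. No smallness is imposed on the variation in $x$. The case $q_z<0$, with $\max_{z'}v-v$ in place of $v-\min_{z'}v$, follows by rotating the channel through the angle $\pi$.
\end{rmk}

\begin{rmk}
All our results are local in time. Theorem \ref{thm:main} allows fast waves of size $\eps$ in $w$. Theorem \ref{thm:3d} allows fast waves of size $1$, as \cite{LT} does, but only for isothermal flows. We do not treat waves of size $1$ for other pressure laws, and we do not claim that \eqref{R} is necessary.
\end{rmk}

\section{Uniform-in-$\eps$ estimates}\label{sec:unif}

\subsection{$L^2$-estimates for the linearized system}

Let $\eps\in[0,1]$. Let $(\sigma,v,w)$ be a $\delta$-stable flow that satisfies \subeqref{CE}{1} and the wall condition, and let $\beta$ be a function with $\delta\le\beta\le\delta^{-1}$. We consider
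\begin{equation}\label{LIN}
\begin{cases}
\mu D\Sigma+\rho^{-1}(\rho W)_z+V_x=S_1,\\
DV+(f+v_z)W+\Sigma_x=S_2,\\
\eps^2DW-fV+\Sigma_z=\eps S_3,\\
DQ+\beta W=S_4,\\
V_z-\eps^2W_x-\rho q\mu\Sigma=\rho Q+N_z+\Gamma,
\end{cases}
\qquad W|_{z=0,1}=0 .
\end{equation}
Set $Y:=(\Sigma,V,\eps W,Q)$, $S:=(S_1,\dots,S_4)$ and
\[
\cE:=\frac12\int_\Omega\rho\Bigl(\mu\Sigma^2+V^2+\eps^2W^2+2\mu\hat v\,\Sigma V+\frac{\rho\hat v}{\beta}Q^2\Bigr).
\]
By \eqref{stable}, $\cE$ is equivalent to $\|Y\|^2$, with constants depending only on $\delta$ and $p$.

\begin{prop}\label{prop:lin}
Suppose that $\|\partial\sigma,\partial v,w,\eps w_x,D\beta\|_\infty\le K$ and that $\Sigma,V,W,Q,N\in X^1$. Then
\begin{equation}\label{lin-est}
\Bigl|\frac d{dt}\Bigl(\cE-\int\rho\mu\hat vN\Sigma\Bigr)\Bigr|\le C_K\Bigl(\|Y\|^2+\|S\|^2+\|N\|_1^2+\int|W|\bigl(|N|+|\Gamma|\bigr)\Bigr).
\end{equation}
For $\eps>0$ and a flow in $X^3$, this remains true if $(\Sigma,V,W)$ is only a first-order tangential derivative of functions in $X^1$, and $Q\in C_tL^2$.
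\end{prop}

\begin{proof}
Write $A\approx B$ if $|A-B|\le C_K(\|Y\|^2+\|S\|^2)$. Recall that $\frac d{dt}\int\rho\varphi=\int\rho D\varphi$. The expressions $(\Sigma V)_x$, $VV_x$, $\Sigma\Sigma_x$ and $\eps^2WW_x$, multiplied by Lipschitz coefficients, have integrals $\approx0$ after an integration by parts in $x$.

Test the first three equations with $\rho\Sigma$, $\rho V$ and $\rho W$. The Coriolis terms cancel, and $\int(\rho W\Sigma)_z=0$. Hence
\[
\frac d{dt}\,\frac12\int\rho\bigl(\mu\Sigma^2+V^2+\eps^2W^2\bigr)\approx-\int\rho v_zVW .
\]
Next, since $\hat v_z=v_z$ and $f+v_z=\rho q+\eps^2w_x$,
\begin{align*}
\frac d{dt}\int\rho\mu\hat v\,\Sigma V
&\approx-\int\hat vV(\rho W)_z-\int\rho\mu\hat v(f+v_z)\Sigma W\\
&\approx\int\rho v_zVW+\int\rho\hat vW\bigl(V_z-\eps^2W_x-\rho q\mu\Sigma\bigr).
\end{align*}
The fourth equation gives
\[
\frac d{dt}\,\frac12\int\frac{\rho^2\hat v}{\beta}Q^2\approx-\int\rho^2\hat vQW .
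\]
Adding these and using \subeqref{LIN}{5}, we find $\frac d{dt}\cE\approx\int\rho\hat vW(N_z+\Gamma)$.

In the term with $N_z$ we integrate by parts and take $(\rho W)_z$ from the continuity equation \subeqref{LIN}{1}:
\begin{align*}
\int\rho\hat vWN_z
&=\int\rho\hat vN(\mu D\Sigma+V_x-S_1)-\int\rho v_zWN\\
&=\frac d{dt}\int\rho\mu\hat vN\Sigma-\int\rho\Sigma D(\mu\hat vN)-\int V(\rho\hat vN)_x\\
&\qquad-\int\rho\hat vNS_1-\int\rho v_zWN .
\end{align*}
This proves \eqref{lin-est}.

For the last assertion, mollify $\Sigma,V,W$ in $(t,x)$, which preserves the wall condition. Every first derivative of these functions, including a $z$-derivative, is a tangential derivative of an $L^2$ function. So the commutators with the Lipschitz coefficients tend to zero in $L^2$ by Friedrichs' lemma. The identity for $Q^2$ holds for $L^2$ solutions of a transport equation whose vector field is Lipschitz and tangent to the walls.
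\end{proof}

\subsection{$L^2$-estimates for the difference}

Let $(\sigma^0,v^0,w^0)$ be a solution of \eqref{LE} with the regularity in Theorem \ref{thm:limit}, and let $D^0$ be its material derivative. We write $\tilde\varphi:=\varphi-\varphi^0$ and $\tilde U:=(\tilde\sigma,\tilde v,\eps\tilde w)$.

\begin{prop}\label{prop:diff}
Let $\eps\in[0,1]$, and let $(\sigma,v,w)$ be a solution of \eqref{CE} with $\sigma,v,w,q\in X^3$. Suppose that both flows are $\delta$-stable and that
\[
\|\partial\sigma,\partial v,w,\eps w_x,q\|_\infty+\|\partial w\|\le K .
\]
Then, as long as $C_Kt\le1$,
\[
\|\tilde U,\tilde q\|(t)\le C\bigl(\|\tilde U,\tilde q\|(0)+\eps^2\bigr).
\]
Here $C$ depends only on $\delta$, $c$, the limit solution, and $\sup_t(\|w\|+\|q\|_\infty)$.
\end{prop}

\begin{proof}
Put $G:=\int_0^zDw^0\,dz'$ and $H:=\rho^{-1}w^0_x-q\mu G$. Then $\|G,H\|\le C$ and $\|\partial G,DH\|\le C_K$. Define
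\[
\Sigma:=\tilde\sigma+\eps^2G,\qquad V:=\tilde v,\qquad W:=\tilde w,\qquad Q:=\tilde q+\eps^2H .
\]
Subtracting \eqref{LE} from \eqref{CE} gives \eqref{LIN} with $\beta=q^0_z$, $N=0$, $S_3=0$ and
\begin{align*}
S_1&=\eps^2\mu DG+\mu W\tilde\sigma_z-\mu V\sigma^0_x-(\mu-\mu^0)D^0\sigma^0,\\
S_2&=WV_z-Vv^0_x+\eps^2G_x,\\
S_4&=-Vq^0_x+\eps^2DH,\qquad\qquad \Gamma=q^0\tilde\rho-\rho q\mu\tilde\sigma .
\end{align*}
By \subeqref{CE}{3} and \eqref{PV},
\[
\tilde\sigma_z=fV-\eps^2Dw,\qquad V_z=\rho q-\rho^0q^0+\eps^2w_x .
\]
Since $W$ is bounded, it follows that $\|S\|\le C_K(\|Y\|+\eps^2)$. Moreover $|\Gamma|\le C_K(\tilde\sigma^2+\tilde q^2)$. Proposition \ref{prop:lin} now gives $\frac d{dt}\cE\le C_K(\cE+\eps^4)$, and Gr\"onwall's inequality finishes the proof.
\end{proof}

\subsection{Estimates for the vertical velocity and the density}

For the rest of this section we are in the setting of Theorem \ref{thm:main}. We choose $\delta\le1/2$ so that the limit solution is $2\delta$-stable on $[0,T_0]$. Let
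\[
\cN(t):=\sum_{k=0}^3\eps^{k-2}\bigl(\|\partial^k\tilde U\|+\|\nabla^k\tilde q\|\bigr).
\]
We denote by $C_0$ any constant that depends only on $M$, $\delta$, $c$ and the limit solution.

The function $\eps^{-2}\tilde U$ solves a system of the form
\[
\eps\dt(\eps^{-2}\tilde U)=\mathcal F\bigl(\eps^{-2}\tilde U,\nabla(\eps^{-2}\tilde U)\bigr),
\]
where $\mathcal F$ is affine in its second argument. It depends smoothly on $\eps\in[0,\eps_0]$, on $\Phi$, and on the limit solution and its first derivatives. By \eqref{data}, $(\eps\dt)^j\eps^{-2}\tilde U$ is therefore bounded in $H^{3-j}$ at $t=0$, for $j\le3$. Using also \eqref{PV}, we get
\begin{equation}\label{init}
\cN(0)\le C_0,\qquad \|\tilde U(0),\tilde q(0)\|_{H^3}\le C_0\eps^2 .
\end{equation}

We argue by continuity. Assume that on $[0,t_1]\subset[0,T_0]$
\begin{equation}\tag{H}\label{H}
\cN\le\Lambda,\qquad \|\nabla\tilde q\|_\infty\le\eta .
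\end{equation}
The constants $\Lambda\ge1$ and $\eta\le\delta$ are chosen in section \ref{sub:summary}. Constants $C_\Lambda$ may also depend on $\Lambda$, and $\eps$ is small in terms of $\Lambda$.

We write $\varphi\in\cA$ if
\[
\|\varphi\|_\infty+\|\partial\varphi\|+\eps\|\partial^2\varphi\|\le C_\Lambda ,
\]
and $\varphi=O(A)$ if $\|\varphi\|\le C_\Lambda A$. By \eqref{GN},
\begin{equation}\label{L4}
\|\partial\varphi\|_{L^4}\le C_\Lambda\eps^{-1/2}\qquad\text{for }\varphi\in\cA .
\end{equation}
Hence $\cA$ is closed under products and under composition with smooth functions.

\begin{prop}\label{prop:w}
Under \eqref{H}, the flow is $\delta$-stable, $\|w\|+\|q\|_\infty\le C_0$, and
\begin{gather}
\sigma,\ v,\ w,\ q,\ \partial\sigma,\ \partial v,\ \eps\partial w,\ w_z,\ \partial q\in\cA,\label{inA}\\
\|\sigma_z,v_z,\eps w_z\|_2\le C_\Lambda .\label{normal}
\end{gather}
\end{prop}

\begin{proof}
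The first inequality in \eqref{GN} gives $\|\tilde U,\tilde q\|_\infty\lesssim\Lambda\eps$ and $\|\partial\tilde U\|_\infty\lesssim\Lambda$. Also $\|\tilde w\|\le\Lambda\eps$. This yields the stability, the bound by $C_0$, and $\sigma,v,w,\partial\sigma,\partial v,\eps\partial w\in\cA$. As in \cite{LT}, the time derivative of the density then controls $w_z$:
\begin{equation}\label{wz}
w_z=-\mu(\dt\sigma+v\sigma_x+w\sigma_z)-v_x\in\cA .
\end{equation}

Let $\cA_j$ be defined like $\cA$, but using only derivatives that contain at most $j$ factors $\dt$. It is also an algebra. By \eqref{H}, $\nabla q\in\cA_0$. If $\nabla q\in\cA_j$, then $q_t=-vq_x-wq_z\in\cA_j$, and hence $\nabla q\in\cA_{j+1}$. So $\partial q\in\cA_2=\cA$, and then $q\in\cA$.

Finally, \eqref{normal} follows from \eqref{inA} and the identities
\[
\sigma_z=fv-\Phi_z-\eps(\eps Dw),\qquad v_z=\rho q-f+\eps(\eps w_x),
\]
because $\eps Dw$, $\eps w_x$ and $w_z$ belong to $\cA$.
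\end{proof}

In particular $Dq_z=-v_zq_x-w_zq_z$ is bounded. So Propositions \ref{prop:lin} and \ref{prop:diff} apply with $K=C_\Lambda$, the former with $\beta=q_z$.

\subsection{Uniform-in-$\eps$ estimates for the nonlinearities}

\begin{prop}\label{prop:tan}
Let $\partial^\alpha$ be tangential and of order $3$. Under \eqref{H}, $(\Sigma,V,W):=\partial^\alpha(\sigma,v,w)$ satisfies the first three equations of \eqref{LIN} with $S_1,S_2,S_3=O(\eps^{-1})$.
\end{prop}

\begin{proof}
By \eqref{L4},
\[
[\partial^\alpha,\varphi]\psi=O(\eps^{-1})\qquad\text{whenever }\varphi,\partial\varphi,\psi\in\cA .
\]
This covers the products $\mu\cdot\sigma_t$, $\mu v\cdot\sigma_x$ and $v\cdot v_x$. It also covers $v\cdot\eps w_x$ and $\eps w\cdot w_z$, which occur in \subeqref{CE}{3} after division by $\eps$. The potential contributes $\partial^\alpha\Phi_x$ to $S_2$ and $\eps^{-1}\partial^\alpha\Phi_z$ to $S_3$, and both are $O(\eps^{-1})$.

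There remain the products $w\psi$ with $\psi=v_z$ and $\psi=\mu\sigma_z$. In both cases $\|\psi\|_2\le C_\Lambda$, by \eqref{inA} and \eqref{normal}. Tangential derivatives of $w$ vanish at $z=0$, so for tangential $\partial$ we have
\begin{align*}
\|\partial^2w\,\partial\psi\|&\le\|\partial^2w\|_{L^2_xL^\infty_z}\|\partial\psi\|_{L^\infty_xL^2_z}\lesssim\|\partial^2w_z\|\,\|\partial\psi\|_{H^1}\le C_\Lambda\eps^{-1},\\
\|\partial w\,\partial^2\psi\|&\le\|\partial w\|_\infty\|\psi\|_2\le C_\Lambda\eps^{-1}.
\end{align*}
Therefore
\begin{align*}
\partial^\alpha(wv_z)&=wV_z+v_zW+O(\eps^{-1}),\\
\partial^\alpha(w\mu\sigma_z)&=\mu w\Sigma_z+\mu\sigma_zW+O(\eps^{-1}).
\end{align*}
It remains to note that $\rho^{-1}(\rho W)_z=W_z+\mu\sigma_zW$.
\end{proof}

\subsection{Higher order estimates for the potential vorticity}

Since $q_z\ge\delta$, the functions $(t,x,q)$ are local coordinates. Their coordinate vector fields commute with each other, and they are
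\[
T_t=\dt+Z_t\dz,\qquad T_x=\partial_x+Z_x\dz,\qquad T_q=Z_q\dz,
\]
where
\[
Z_t:=-\frac{q_t}{q_z},\qquad Z_x:=-\frac{q_x}{q_z},\qquad Z_q:=\frac1{q_z}.
\]
For a word $\alpha$ in the letters $t,x,q$, put $Z_\alpha:=T^\alpha z$, which agrees with the notation above. We call $\alpha$ tangential if it does not contain $q$. The equation $Dq=0$ becomes
\begin{equation}\label{kin}
Z_t+vZ_x=w,\qquad\text{that is,}\qquad D=T_t+vT_x .
\end{equation}
The coefficients of these fields lie in $X^2$, so they multiply $H^{-1}$ into itself. The identities below hold in the sense of distributions.

\begin{prop}\label{prop:pv}
Assume \eqref{H}, and let $\alpha$ have length $3$. Then $Z_\alpha=O(\eps^{-1})$, and
\begin{equation}\label{DZ}
DZ_\alpha=\begin{cases}\partial^\alpha w+O(\eps^{-1})&\text{if $\alpha$ is tangential},\\ O(\eps^{-1})&\text{otherwise}.\end{cases}
\end{equation}
For tangential $\alpha$, the functions $(\Sigma,V,W)=\partial^\alpha(\sigma,v,w)$ and $Q:=-q_zZ_\alpha$ satisfy the last two equations of \eqref{LIN} with $\beta=q_z$ and
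\[
S_4,\ \partial N=O(\eps^{-1}),\qquad N,\ \Gamma=O(1).
\]
\end{prop}

\begin{proof}
By \eqref{inA}, $Z_t,Z_x,Z_q\in\cA$. With \eqref{L4}, every $\varphi\in\cA$ therefore satisfies
\begin{equation}\label{TT}
\|T\varphi\|_{L^4}\le C_\Lambda\eps^{-1/2},\qquad T^2\varphi,\ T\partial\varphi=O(\eps^{-1}),
\end{equation}
where $T$ denotes any of the three fields. In particular $Z_\alpha=O(\eps^{-1})$. Applying $T^\alpha$ to \eqref{kin} gives
\[
DZ_\alpha=T^\alpha w-[T^\alpha,v]Z_x .
\]
Since $Tv$ and $Z_x$ belong to $\cA$, the commutator is $O(\eps^{-1})$ by \eqref{TT}.

If $\alpha$ contains $q$, we apply $T_q$ first. Since $T_qw=Z_qw_z\in\cA$, we get $T^\alpha w=O(\eps^{-1})$. If $\alpha=ijk$ is tangential, then
\[
T^\alpha w-\partial^\alpha w=T_kT_j(Z_iw_z)+T_k(Z_j\partial_iw_z)+Z_k\partial_i\partial_jw_z .
\]
Each term on the right contains $w_z$, and is $O(\eps^{-1})$ by \eqref{wz} and \eqref{TT}. This proves \eqref{DZ}. Since $Dq_z$ is bounded, $DQ+q_zW=O(\eps^{-1})$ follows.

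We now compare $Q$ with $\partial^\alpha q$. For $i\in\{t,x\}$ we have $\partial_iq=-q_zZ_i$. Hence, for any function $\varphi$,
\[
\partial_i(q_z\varphi)=q_zT_i\varphi-\dz(q_zZ_i\varphi).
\]
Using this twice, we obtain, for $\alpha=ijk$,
\begin{equation}\label{exact}
\partial^\alpha q=-q_zZ_\alpha+\dz N_\alpha,\qquad N_\alpha:=q_zZ_kZ_{ij}+\partial_k(q_zZ_iZ_j).
\end{equation}
The function $N_\alpha$ is a sum of terms $\varphi\,\partial\psi$ with $\varphi,\psi\in\cA$. So $N_\alpha=O(1)$ and $\partial N_\alpha=O(\eps^{-1})$.

By \eqref{PV},
\[
V_z-\eps^2W_x=\partial^\alpha(\rho q)=\rho\,\partial^\alpha q+\rho q\mu\Sigma+\Gamma_1 .
\]
Each term of $\Gamma_1$ is a product of bounded functions and at most one second derivative of $\sigma$ or $q$. Thus $\Gamma_1=O(1)$. Substituting \eqref{exact}, we obtain \subeqref{LIN}{5} with $N=\rho N_\alpha$ and $\Gamma=\Gamma_1-\rho_zN_\alpha$.
\end{proof}

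\subsection{Summary of uniform-in-$\eps$ estimates}\label{sub:summary}

We show that \eqref{H} can be improved when $t_1+\eps$ is small in terms of $\Lambda$.

\medskip
{\noindent\bf Step 1: }order zero. Proposition \ref{prop:diff} and \eqref{init} give
\begin{equation}\label{low}
\|\tilde U,\tilde q\|\le C_0\eps^2 .
\end{equation}

{\noindent\bf Step 2: }third derivatives of $\tilde U$. Let $\alpha$ be tangential and of length $3$, and let $\cE_\alpha$ be the energy of the functions in Proposition \ref{prop:pv}. We have $Y=O(\eps^{-1})$ and $W=O(\eps^{-2})$. By Propositions \ref{prop:tan} and \ref{prop:pv}, the right-hand side of \eqref{lin-est} is at most $C_\Lambda\eps^{-2}$. The correction $\int\rho\mu\hat vN\Sigma$ is at most $C_\Lambda\eps^{-1}$ in absolute value. Therefore
\begin{equation}\label{top}
\eps^2\cE_\alpha(t)\le\eps^2\cE_\alpha(0)+C_\Lambda(t+\eps).
\end{equation}
At $t=0$ the preceding bounds hold with $\cN(0)$ in place of $\Lambda$, so $\eps^2\cE_\alpha(0)\le C_0$. Third derivatives of $(\sigma,v,\eps w)$ that contain $\dz$ are $O(1)$ by \eqref{normal}. Thus
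\begin{equation}\label{topU}
\eps\|\partial^3\tilde U\|\le C_0 .
\end{equation}

{\noindent\bf Step 3: }third derivatives of $\tilde q$. Consider the words $\alpha$ of length $3$ in the letters $x,q$. By \eqref{init}, $\|Z_\alpha(0)\|\le C_0$ and $\cE_{xxx}(0)\le C_0$. We use \eqref{top} for $\alpha=xxx$, and the transport equation \eqref{DZ} for the other words. This gives
\[
\eps\|Z_\alpha\|\le C_\Lambda(t+\eps)^{1/2}.
\]
Now $q_z=1/Z_q$ and $q_x=-Z_x/Z_q$, while $\partial_x=T_x+q_xT_q$ and $\dz=q_zT_q$. Moreover $q_z\ge\delta$ and $|\nabla q|\le C_0$. The chain rule gives the pointwise bound
\[
|\nabla^3q|\le C_0\Bigl(\sum_\alpha|Z_\alpha|+|\nabla^2q|^2\Bigr).
\]
By the last inequality in \eqref{GN}, $\|\nabla^2q\|_{L^4}^2\le C_0(1+\eta\|\tilde q\|_{H^3})$. We fix $\eta\le\delta$, independently of $\Lambda$, so small that the resulting term can be absorbed. Then, by \eqref{low} and the third inequality in \eqref{GN},
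\begin{equation}\label{topq}
\eps\|\tilde q\|_{H^3}\le C_\Lambda(t+\eps)^{1/2},\qquad \|\nabla\tilde q\|_\infty\le C_\Lambda(t+\eps)^{1/3}.
\end{equation}

{\noindent\bf Step 4: }interpolation. Consider the $L^2$-valued function $\tau\mapsto\eps^{-2}\tilde U(\eps\tau)$. By \eqref{low} and \eqref{topU}, it is bounded by $C_0$, and so is its third derivative. Its first two derivatives are then bounded by $C_0$ as well. For $\tau\le1$ this follows from \eqref{init} and Taylor's formula, and for $\tau\ge1$ from interpolation on $[\tau-1,\tau]$.

Thus $\|\dt^j\tilde U\|\le C_0\eps^{2-j}$ for $j\le3$. Interpolation in space with \eqref{topU} bounds the mixed derivatives. Similarly, \eqref{low} and \eqref{topq} bound the intermediate derivatives of $\tilde q$. We conclude that $\cN\le C_1$, with $C_1\ge1$ independent of $\Lambda$.

\medskip
Take $\Lambda=2C_1$. Then take $T\le T_0$ and $\eps_0$ so small that all the above holds for $t_1\le T$ and $\eps\le\eps_0$, and that \eqref{topq} gives $\|\nabla\tilde q\|_\infty\le\eta/2$. By \eqref{init}, both inequalities in \eqref{H} hold strictly at $t=0$, and both have now been improved. By continuity and the continuation criterion of section \ref{sub:prelim}, the solution exists on $[0,T]$ and
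\begin{equation}\label{final}
\sup_{0\le t\le T}\cN(t)\le C_1 .
\end{equation}

\section{The rates of convergence in terms of $\eps$}\label{sec:rates}

Estimate \eqref{final} contains \eqref{rate1} and the bound $\|\tilde w\|\le C\eps$. Subtracting \eqref{wz} and its analogue for the limit solution, we find
\[
\|\tilde w_z\|\le C\bigl(\|\tilde\sigma\|_1+\|\tilde v\|_1+\|\tilde w\|\bigr)\le C\eps,\qquad \|\tilde w_z\|_{H^1}\le C .
\]
Since $\tilde w$ vanishes at $z=0$,
\[
\|\tilde w\|_\infty\le\|\tilde w_z\|_{L^\infty_xL^2_z}\lesssim\|\tilde w_z\|^{1/2}\|\tilde w_z\|_{H^1}^{1/2}\le C\eps^{1/2}.
\]
This proves \eqref{rate2}.

Next we check that $(\sigma_0,v_0,w_0)$ is compatible of order $2$. Write \subeqref{CE}{3} as $\eps^2Dw=B$, with $B:=fv-(\sigma+\Phi)_z$. At $t=0$, the first two equations of \eqref{CE} give the same $\dt\sigma$ and $\dt v$ as those of \eqref{LE}. Hence $B=\dt B=0$ at $t=0$. Since $w_0$ vanishes on the walls, so do $\dt w$ and then $\dt^2w$.

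Finally, $\eps^2Dw=f\tilde v-\tilde\sigma_z$. If $\|\tilde\sigma,\tilde v\|_{L^\infty(0,T;L^2)}=o(\eps^2)$ along a sequence, then $Dw\to0$ in distributions. On the other hand, $(v,w)\to(v^0,w^0)$ uniformly and $\partial w$ is bounded in $L^2$, so $Dw\to D^0w^0$ in distributions. Hence $D^0w^0\equiv0$. This completes the proof of Theorem \ref{thm:main}.

\section{Well-posedness of the limit equations}\label{sec:limit}

We obtain the solution as a limit of forced Euler flows whose time derivatives are bounded initially. This follows the bounded derivative principle of \cite{BK}.

\medskip
{\noindent\bf Step 1: }a formal solution. We determine the Taylor coefficients in $t$ of a solution of \eqref{LE}. Suppose that, at $t=0$, the functions $\dt^j(\sigma,v)$ are known for $j\le l$ and $\dt^jw$ for $j<l$. Put $m:=\rho_0\dt^lw$. The first two equations give
\[
\dt^{l+1}\sigma=-\frac{m_z}{\rho_0\mu_0}+\text{known terms},\qquad \dt^{l+1}v=-q_0m+\text{known terms}.
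\]
The third equation, differentiated $l+1$ times, becomes
\[
-\Bigl(\frac{m_z}{\rho_0\mu_0}\Bigr)_z+fq_0m=\text{known terms},\qquad m|_{z=0,1}=0 .
\]
Drop the subscript $0$. Using $f=\rho q-v_z$ and integrating by parts, we have for each $x$
\[
\int_0^1\Bigl(\frac{m_z^2}{\rho\mu}+fqm^2\Bigr)dz=\int_0^1\Bigl(\frac{m_z^2}{\rho\mu}+2\hat v\,m_z(qm)+\rho(qm)^2+\hat vq_zm^2\Bigr)dz .
\]
By \eqref{stable}, this form is coercive on $H^1_0(0,1)$. So $m$ exists, is unique, and is smooth in $(x,z)$.

By Borel's lemma there are smooth functions $(\sigma^*,v^*,w^*)$ with these Taylor coefficients and with $w^*=0$ on the walls. Let $F:=\dt w^*+v^*w^*_x+w^*w^*_z$. Add $\eps^2F$ to the right-hand side of \subeqref{CE}{3}, and take the data $(\sigma^*,v^*,w^*)|_{t=0}$.

The starred functions solve this forced system to infinite order at $t=0$. Hence the data are compatible of every order, and the local solution has the same time derivatives at $t=0$ as the starred functions. Equation \eqref{PV} is replaced by $Dq=-\eps^2F_x/\rho$.

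\medskip
{\noindent\bf Step 2: }uniform estimates. Let $\cM:=\|\sigma,v,\eps w,q\|_s$. Choose $\delta$ so that $(\sigma_0,v_0)$ is $4\delta$-stable. For small $\eps$, the data are $2\delta$-stable and $\eps\|F\|_{C^{s+1}([0,1]\times\overline\Omega)}\le1$. Also $\cM(0)\le M_0$, where $M_0$ depends only on $\delta$, $c$ and finitely many derivatives of $(\sigma_0,v_0)$.

Assume that $\cM\le\Lambda$ and that the flow is $\delta$-stable on $[0,t_1]$, where $t_1\le1$. As in \cite{LT}, the formula
\[
\rho w=-\int_0^z\bigl(\dt\rho+(\rho v)_x\bigr)\,dz'
\]
gives $\|w,w_z\|_{s-1}\le C_\Lambda$. The product $H^a\times H^b\to L^2$ is bounded for $a,b\ge0$ with $a+b\ge2$. Hence, for $|\alpha|=s$,
\begin{equation}\label{prod}
\|\partial^\alpha(\varphi\psi)-\varphi\,\partial^\alpha\psi-\psi\,\partial^\alpha\varphi\|\lesssim\|\varphi\|_{s-1}\|\psi\|_{s-1}.
\end{equation}

For tangential $\alpha$ of order $s$, put
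\[
(\Sigma,V,W):=\partial^\alpha(\sigma+\Phi,v,w),\qquad Q:=\rho^{-1}(V_z-\eps^2W_x)-q\mu\Sigma .
\]
Since $V_z-\eps^2W_x=\partial^\alpha(\rho q)$, the difference $Q-\partial^\alpha q$ involves only derivatives of $\sigma$ and $q$ of order at most $s-1$. It satisfies $\|Q-\partial^\alpha q\|_1\le C_\Lambda$.

Apply $\partial^\alpha$ to the equations for $\sigma,v,w,q$ and use \eqref{prod}. The only terms not bounded by $C_\Lambda$ are the principal ones and $W\mu\sigma_z$, $Wv_z$, $Wq_z$, and all of these are kept in \eqref{LIN}. Thus \eqref{LIN} holds with $\beta=q_z$, $N=\Gamma=0$ and $\|S\|\le C_\Lambda$. Proposition \ref{prop:lin} gives $\cE(t)\le\cE(0)+C_\Lambda t$.

If $|\alpha|=s$ and $\partial^\alpha$ contains $\dz$, then $\|\partial^\alpha w\|\le C_\Lambda$. So $\|D\partial^\alpha q\|\le C_\Lambda$, and $\|\partial^\alpha q\|^2$, taken with the weight $\rho$, grows by at most $C_\Lambda t$.

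By integration in time, $\|\sigma,v,q\|_{s-1}$ and $\|Q-\partial^\alpha q\|$ change by at most $C_\Lambda t$. The same is true of $\sigma,v,q_z$ in $L^\infty$. The remaining derivatives are given by the equations:
\begin{align*}
\|\sigma_z\|_{s-1}&\le\|fv-\Phi_z\|_{s-1}+C_\Lambda\eps,\\
\|v_z\|_{s-1}&\le\|\rho q-f\|_{s-1}+C_\Lambda\eps,\\
\|\eps w,\eps w_z\|_{s-1}&\le C_\Lambda\eps .
\end{align*}
Therefore, if $t_1+\eps$ is small in terms of $\Lambda$, the flow is $\frac32\delta$-stable and $\cM\le C_2$, where $C_2$ depends only on $M_0,\delta,c$. Take $\Lambda=2C_2$. By continuity, the forced solutions exist and obey these bounds on an interval $[0,T_0]$ that is independent of $\eps$ and $F$.

\medskip
{\noindent\bf Step 3: }the limit and its uniqueness. The norms $\|\sigma,v,q\|_s$ and $\|w,w_z\|_{s-1}$ are bounded uniformly. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1([0,T_0]\times\overline\Omega)$. The limit solves \eqref{LE}, is $\delta$-stable, and has the stated regularity. Its initial vertical velocity is the smooth function $w^*|_{t=0}$.

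Suppose that another solution of this regularity agrees with it at some time. Then that solution is $\delta/2$-stable for a short time afterwards. By Proposition \ref{prop:diff} with $\eps=0$, the two solutions have the same $(\sigma,v)$ during this time, and hence the same $w$. This proves uniqueness, and Theorem \ref{thm:limit}. Proposition \ref{prop:diff} also shows that $(\sigma,v,q)$ depends on its data in a Lipschitz way in $L^2$, on bounded sets of $\delta$-stable solutions.

\section{Analytic data in three dimensions}\label{sec:3d}

Here we use the inviscid form of the wave equation for $\sigma$ derived in \cite{LT}. Let $\nabla_\eps:=(\nabla_h,\eps^{-1}\dz)$, and introduce
\[
\bU:=(\sigma,b,\gamma,v,\Xi),\qquad b:=\dt\sigma,\qquad \gamma=(\gamma_h,\gamma_3):=\nabla_\eps\sigma,\qquad \Xi:=\nabla v .
\]
Let $\dz^{-1}$ be the Fourier multiplier that inverts $\dz$ on the nonzero vertical modes and annihilates the others. Since $e^\sigma w$ is odd in $z$, the continuity equation gives
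\begin{gather*}
w=-e^{-\sigma}\dz^{-1}\bigl[e^\sigma(b+v\cdot\gamma_h+\operatorname{div}_hv)\bigr],\\
d:=\operatorname{div}\bu=-b-v\cdot\gamma_h-\eps w\gamma_3,\qquad w_z=d-\operatorname{div}_hv .
\end{gather*}
We read first derivatives of $v$ as entries of $\Xi$, and $\nabla\sigma$ as $(\gamma_h,\eps\gamma_3)$. Each $|\cdot|_{r'}$ is an algebra norm. So $w$, $d$ and $w_z$ are functions of $\bU$ that are bounded and Lipschitz on bounded sets for $|\cdot|_{r'}$, uniformly in $r'\le r$ and in $\eps$.

Differentiate the continuity equation in time and use the momentum equations. This gives
\begin{equation}\label{ext}
\begin{aligned}
\dt b-\nabla_\eps\cdot\gamma&=|\gamma|^2+(\bu\cdot\nabla\bu)\cdot\nabla\sigma+\bu\cdot\nabla(d-b)\\
&\qquad+\nabla_hv:\nabla_hv^{\top}+2v_z\cdot\nabla_hw+w_z^2,\\
\dt\gamma-\nabla_\eps b&=0,\qquad\qquad\qquad\quad \dt\sigma=b,\\
\dt v&=-\bu\cdot\Xi-\gamma_h,\qquad \dt\Xi=-\nabla(\bu\cdot\Xi+\gamma_h).
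\end{aligned}
\end{equation}
Every term on the right is a product of such functions of $\bU$, with at most one factor differentiated once. The linear operator on the left acts on each Fourier coefficient of $(b,\gamma)$ by a skew-Hermitian matrix. It therefore generates a strongly continuous group of isometries for every norm $|\cdot|_{r'}$.

After conjugation by this group, \eqref{ext} takes the form $\dt\bU=\mathcal G(t,\bU)$. On bounded sets, uniformly in $\eps$,
\[
|\mathcal G(t,\bU)|_{r''}\le\frac{C}{r'-r''},\qquad
|\mathcal G(t,\bU)-\mathcal G(t,\bU')|_{r''}\le\frac{C\,|\bU-\bU'|_{r'}}{r'-r''}
\]
for $0<r''<r'\le r$. These are the hypotheses of the abstract Cauchy--Kovalevskaya theorem \cite{Ni}, and $|\bU(0)|_r$ is bounded in terms of $M$ and $r$. The theorem gives a unique solution with $|\bU|_{r/2}\le C$ on an interval $[0,T]$, where $C$ and $T$ do not depend on $\eps$.

For fixed $\eps$, system \eqref{3D} has a short-time analytic solution starting from any analytic state, and this solution satisfies \eqref{ext}. By uniqueness and continuation, $\bU$ comes from a solution of \eqref{3D} on all of $[0,T]$.

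The functions $\dt\sigma$ and $\dt v$ are bounded for $|\cdot|_{r/2}$. So, along a subsequence, $(\sigma,v)$ converges in $C([0,T];C^k)$ for all $k$, and $w$ converges weak-$*$. Each nonlinear term in the first two equations of \eqref{3D} has at most one weakly convergent factor, and $\sigma_z=O(\eps)$. The limit therefore solves \eqref{3D} with $\eps=0$.

With a bar denoting the vertical mean, the limit satisfies
\[
\dt\sigma=-\bar v\cdot\nabla_h\sigma-\operatorname{div}_h\bar v,\qquad w=-\dz^{-1}\bigl(v\cdot\nabla_h\sigma+\operatorname{div}_hv\bigr).
\]
The resulting system for $(\sigma,\nabla_h\sigma,v,\nabla v)$ again satisfies the hypotheses of \cite{Ni}. Its analytic solution is thus unique, and the whole family converges. This proves Theorem \ref{thm:3d}.

\end{document}
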